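# Minimum degree four gives a spanning tree without adjacent vertices of degree 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lyngsie and Merker proved that every connected graph of sufficiently large minimum degree has a spanning tree without adjacent vertices of degree 2. Their proof rests on the star-factor theorem of Alon and Wormald. We give a short elementary proof: grow a spanning tree greedily, then move some leaves using Hall's theorem. The proof works for minimum degree 4, which is best possible. The same greedy tree gives a short proof of their second theorem, on graphs of minimum degree 3.

## 1. Introduction

All graphs are finite and simple.

### Previous results

Albertson, Berman, Hutchinson and Thomassen [1] showed that no constant bound on the minimum degree forces a spanning tree without vertices of degree 2. The main theorem of Lyngsie and Merker [7, Theorem 1.1] says that such vertices can nevertheless be kept apart:

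> There is a constant $d$ such that every connected graph of minimum degree at least $d$ has a spanning tree without adjacent vertices of degree 2.

They pass to a maximum bipartite subgraph, cover it by disjoint stars with at least six edges each, and join the stars by an extremal argument. The stars come from a theorem of Alon and Wormald [2], proved by probabilistic methods and later sharpened by Nenadov [8]. Lyngsie and Merker give no numerical value for $d$, but show that it must be at least 4. I know of no other proof of their theorem. Furuya and Tsuchiya [3] study related trees under forbidden-subgraph hypotheses.

Lyngsie and Merker also prove that minimum degree 3 gives a spanning tree without three consecutive vertices of degree 2 [7, Theorem 1.2]. That proof is a separate, long case analysis based on a theorem of Thomassen and Toft [9].

### What is new

We prove the main theorem directly, with the optimal constant.

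**Theorem 1.** *Every connected graph of minimum degree at least 4 has a spanning tree without adjacent vertices of degree 2.*

The proof, in Sections 2 and 3, needs no star factors, no probability and no bipartite reduction. Its only external ingredient is Hall's theorem [5]: a finite family of finite sets has distinct representatives if, for every $k$, any $k$ of the sets together contain at least $k$ elements.

In Section 4 the same construction gives a new proof of the second theorem of [7].

**Theorem 2** (Lyngsie and Merker). *Every connected graph of minimum degree at least 3 has a spanning tree without three consecutive vertices of degree 2.*

Two ideas are borrowed. Greedy tree growth with one step of look-ahead is familiar from Kleitman and West [6] and Guha and Khuller [4]. Moving leaves to repair vertices of degree 2, while limiting the loss at each donor, appears in [7, Lemma 2.3]. The new point is Lemma 3 below: the greedy order itself supplies the spare leaves that [7] obtains from a star factor.

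## 2. The greedy tree

Let $G$ be connected with minimum degree $\delta\ge3$. We grow a tree $T$ in $G$. The word *neighbour* always refers to $G$, and *leaf* refers to the tree.

A vertex is *outside* if it is not yet in $T$. It is *available* if it lies in $T$ or has a neighbour in $T$. Write $\operatorname{out}(w)$ for the number of outside neighbours of $w$. As $T$ grows, available vertices stay available and $\operatorname{out}(w)$ never increases.

To *expand* an available vertex $w$, first join it to one of its neighbours in $T$ if $w$ is outside, and then join it to all its outside neighbours. We call $w$ the *centre* of this step, and those outside neighbours the *children* of $w$, or of the step.

Start with one vertex joined to all its neighbours, and count this as a big step centred at that vertex. Until $T$ is spanning, perform the first of the following steps that is possible.

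- **Big step.** Expand an available vertex $w$ with $\operatorname{out}(w)\ge3$.
- **Double step.** Expand an available vertex $w$ with $\operatorname{out}(w)=2$. *Tie-break:* if possible, take $w$ outside and join it to a child of the previous double step that is still a leaf.
- **Single step.** Join an available outside vertex $x$ to one of its neighbours in $T$.

Since $G$ is connected, this produces a spanning tree. Every centre has degree at least 3 in $T$, and has no outside neighbour after its step. The centre of a double step therefore has final degree 3. If $\delta\ge4$, the centre of a big step has degree at least 4.

Call two vertices a *good pair* if each is a child of some big step, or if they are the two children of one double step.

**Lemma 3.** *Let $\delta\ge4$. Suppose a single step is about to add $x$, and all neighbours of $x$ in $T$ are leaves. Then there are at least three such neighbours, and two of them form a good pair.*

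*Proof.* Since $\operatorname{out}(x)\le1$, at least three neighbours of $x$ lie in $T$. Let $v_1,v_2,v_3$ be the first three to have entered $T$, in order, with ties broken arbitrarily. Each has been a leaf ever since it entered, so none is a centre. Let $v_4$ be another neighbour of $x$. It did not enter before $v_3$.

If $v_1$ and $v_2$ entered in the same step, they form a good pair. So suppose that $v_1$ entered in step $s$ and $v_2$ entered later. After step $s$ the vertex $x$ is available, and $\operatorname{out}(x)\ge3$ until $v_2$ enters. Hence step $s+1$ is big, and so is the step adding $v_2$. If $v_1$ or $v_3$ also entered in a big step, we have a good pair. Assume that neither did.

Step $s$ is not big but step $s+1$ is, so the centre of step $s+1$ was not available before step $s$. Thus this centre either is a vertex $z$ added in step $s$, or is joined to such a vertex $z$ in step $s+1$. In both cases $z$ gains an edge in step $s+1$. So $z$ is neither $v_1$ nor the centre of step $s$. It follows that step $s$ is a double step with children $v_1$ and $z$, of which only $v_1$ remains a leaf.

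Let $t$ be the first step after $s$ that is not big. By assumption, $v_3$ did not enter before step $t$. So at the start of step $t$, the available outside vertex $x$ has the outside neighbours $v_3$ and $v_4$. Hence step $t$ is a double step, $\operatorname{out}(x)=2$, and one option is to expand $x$ by joining it to $v_1$. The tie-break therefore joins the centre of step $t$ to a child of step $s$ that is still a leaf. This can only be $v_1$, which then ceases to be a leaf, a contradiction. ∎

*Remark.* If $\delta\ge5$, then $\operatorname{out}(x)\ge3$ until $v_3$ enters, and the second paragraph already finishes the proof. So for the theorem as stated in [7], the tie-break and the last two paragraphs can be omitted.

## 3. Proof of Theorem 1

Let $\delta\ge4$. Grow the greedy tree, choosing the edge in each single step as follows.

- If the new vertex $x$ has a neighbour in $T$ that is not a leaf, join $x$ to it.
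- Otherwise, use Lemma 3 to select a good pair $P_x$ among the neighbours of $x$ in $T$, and join $x$ to a third neighbour in $T$.

Just before this step, $x$ is the only outside neighbour of either member of $P_x$, since no big or double step is possible. After the step they have no outside neighbours. Consequently they remain leaves to the end, and the selected pairs are pairwise disjoint.

From now on $T$ is the final spanning tree. Let $X$ be the set of vertices $x$ that have degree 2 in $T$ and for which a pair $P_x$ was selected. Then

$$\text{every edge of $T$ joining two vertices of degree 2 has an end in $X$.}\tag{1}$$

Indeed, an edge added in an expansion has a centre as one end, and an edge attached to a non-leaf also has an end of degree at least 3.

Let $M=\bigcup_{x\in X}P_x$. Each vertex of $M$ is a leaf of $T$ attached to a centre. So $T-M$ is a tree, and only centres lose degree when $M$ is deleted. Let $W$ be the set of centres that have degree 2 in $T-M$. It is disjoint from $X$, which contains no centre.

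For $w\in W$, let $P_w$ be the set of children of $w$ that lie in $M$. We claim that $|P_w|\ge2$. If $w$ is the centre of a big step, its degree fell from at least 4 to 2. If $w$ is the centre of a double step, then one of its children lies in $M$, and by the definition of a good pair so does the other.

Thus each set $P_u$ with $u\in X\cup W$ has at least two elements. Each element of $M$ lies in at most two of these sets: one indexed by $X$ and at most one indexed by $W$. Any $k$ of the sets therefore contain at least $k$ elements together. By Hall's theorem they have distinct representatives $m_u\in P_u$.

Now attach the vertices of $M$ to $T-M$ as leaves. Join each representative $m_u$ to $u$. Join every other vertex of $M$ to the vertex $x\in X$ whose pair contains it. This gives a spanning tree $T'$ of $G$ in which:

- the vertices of $X\cup W$ have degree at least 3;
- each centre not in $W$ has the same degree as in $T-M$, which is not 2;
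- every other vertex has the same degree as in $T$.

So each vertex of degree 2 in $T'$ has degree 2 in $T$ and lies outside $X\cup M$. An edge of $T'$ between two such vertices would be an edge of $T$ violating (1). ∎

## 4. Proof of Theorem 2

Let $\delta\ge3$, and let $T$ be any greedy tree from Section 2. Suppose $abc$ is a path in $T$ whose three vertices have degree 2. None of them is a centre, so both edges were added in single steps. By symmetry, assume that $ab$ was added first. Then $c$ entered by the edge $bc$, and its other tree edge $cc'$ leads to a vertex $c'$ that entered later still.

Consider the moment just before $ab$ was added. Every available vertex then had at most one outside neighbour. Since $b$ was available, its only outside neighbour was $c$. So $a$ was in the tree and $b$ was outside. Thus $c$ had two outside neighbours, $b$ and $c'$, and was not available. In other words, all neighbours of $c$ were outside.

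Adding $b$ made $c$ available, with $\operatorname{out}(c)\ge\delta-1\ge2$, and made no other vertex newly available. The next step therefore expanded $c$, a contradiction. ∎

## 5. Sharpness and a local form

**The constant 4 is best possible.** This was shown in [7] with a cubic graph. For completeness, here is a variant of that example.

Take two copies of $K_4$ minus an edge, with missing edges $a_1b_1$ and $a_2b_2$. Add the edge $b_1b_2$, and join each $a_i$ by one edge to its own new copy of $K_4$. The resulting graph has minimum degree 3. The three joining edges are bridges, so every spanning tree contains them and induces a spanning tree on each of the four pieces.

If some $b_i$ has degree 3 in the tree, then $a_i$ is joined to exactly one vertex of its piece, and both that vertex and $a_i$ have degree 2. Otherwise $b_1$ and $b_2$ both have degree 2. In either case the tree has adjacent vertices of degree 2.

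Both theorems extend to graphs with vertices of small degree. Part (b) below is [7, Theorem 3.1].

**Corollary 4.** *Let $G$ be any connected graph.*

*(a) $G$ has a spanning tree with no two adjacent vertices that have degree 2 in the tree and degree at least 4 in $G$.*

*(b) $G$ has a spanning tree with no three consecutive vertices that have degree 2 in the tree and degree at least 3 in $G$.*

*Proof.* For (a), identify each vertex of degree less than 4 with one vertex of its own new copy of $K_5$, and apply Theorem 1. The resulting tree restricts to a spanning tree of $G$. This restriction does not change the tree degree of any vertex that has degree at least 4 in $G$. For (b), do the same at the vertices of degree less than 3 and apply Theorem 2. ∎
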